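# Probabilistic membership for products of palindromes: four are easy, five are hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amarilli, Monet, Raphaël and Salvati showed that the probability that a word with independent random letters is a product of two palindromes can be computed in polynomial time. They asked whether this extends to more palindromes and to palstars. We give polynomial-time algorithms for three and four palindromes, and a quasi-polynomial algorithm for every fixed number. Under the Exponential Time Hypothesis, five or more palindromes admit no $n^{o(\log n)}$ algorithm. For five palindromes, and for palstars, we obtain matching bounds of $n^{\Theta(\log n)}$.

## 1. Introduction

A *probabilistic word* $p=(p_1,\dots,p_n)$ is a sequence of rational probability distributions on a finite alphabet $\Sigma$. It gives $w\in\Sigma^n$ the probability $\prod_i p_i(w_i)$. For a language $L$, the problem $\#\mathrm{pM}(L)$ is to compute $p(L)$ exactly. A special case is counting the completions in $L$ of a *partial word*, that is, a word with wildcards "?".

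Let $\mathrm{PAL}$ be the set of palindromes, including the empty word. Then $\mathrm{PAL}^k$ is the context-free language of products of at most $k$ palindromes. A *palstar* is a product of any number of even-length palindromes [KMP].

**Previous results.** Amarilli, Monet, Raphaël and Salvati [AMRS] solve $\#\mathrm{pM}(\mathrm{PAL}^2)$ with $O(n^3|\Sigma|)$ arithmetic operations. They do so by building $\times,\uplus,\complement$-circuits, whose gates are products on disjoint sets of positions, disjoint unions and complements. They leave $\mathrm{PAL}^3$, larger $k$ and palstars open. To my knowledge, no subexponential algorithm and no hardness result has appeared for any $k\ge3$.

For the uniform distribution, Kemp [Ke] counted $\mathrm{PAL}^2$, and Richmond and Shallit [RS] counted palstars. Ordinary membership in $\mathrm{PAL}^k$ takes linear time, by Galil and Seiferas [GS] for $k\le4$ and by Kosolobov, Rubinchik and Shur [KRS] for every fixed $k$. Bathie, Ellert and Starikovskaya [BES] encode the prefixes of a given word that lie in $\mathrm{PAL}^k$ in space $O(\log^k n)$.

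**New results.** Throughout, implied constants may depend on $k$.

**Theorem 1.** *Fix $k\ge1$ and let $\kappa=\max(0,k-4)$. Then $\#\mathrm{pM}(\mathrm{PAL}^k)$ can be solved with $|\Sigma|\cdot n^{O((\log n)^\kappa)}$ arithmetic operations on numbers of polynomial bit length. A $\times,\uplus,\complement$-circuit for $\mathrm{PAL}^k\cap\Sigma^n$ can be built within the same bound. In particular, $\#\mathrm{pM}(\mathrm{PAL}^3)$ and $\#\mathrm{pM}(\mathrm{PAL}^4)$ are in polynomial time.*

**Theorem 2.** *Fix $k\ge5$. Counting the completions of a binary partial word that lie in $\mathrm{PAL}^k$ has no polynomial-time algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$. It has no $n^{o(\log n)}$-time algorithm unless the Exponential Time Hypothesis (ETH) fails.*

**Theorem 3.** *Probabilistic membership for palstars can be solved with $|\Sigma|\cdot n^{O(\log n)}$ arithmetic operations. Both lower bounds of Theorem 2 hold for palstars.*

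**Corollary.** *Assume ETH and $|\Sigma|\ge2$. Then $\#\mathrm{pM}(\mathrm{PAL}^k)$ is in polynomial time if and only if $k\le4$. For $k\ge5$ and for palstars, the problem is neither polynomial-time solvable nor $\#\mathrm P$-hard.*

Indeed, $\#\mathrm P$-hardness would give a quasi-polynomial algorithm for SAT. So, under ETH, probabilistic membership for context-free languages has no dichotomy between polynomial time and $\#\mathrm P$-hardness.

The polynomial exponents for $k=3,4$ are not optimized. For $k\ge6$, a gap remains between the two quasi-polynomial bounds.

## 2. From queries to probabilities

In Sections 2 and 3, the *interval* $[a,b]$ of a word $w$, for integers $0\le a\le b\le n$, stands for the factor $w_{a+1}\cdots w_b$. It has length $b-a$ and centre $(a+b)/2$. We write $X^R$ for the reversal of $X$. A word is *primitive* if it is not a proper power. We use four standard facts.

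* **(F1)** A word of length at least $\rho+\sigma$ with periods $\rho$ and $\sigma$ has period $\gcd(\rho,\sigma)$ [FW].
* **(F2)** If two intervals with period $\rho$ share at least $\rho$ letters, their union has period $\rho$. So an interval of length at least $\rho$ with period $\rho$ lies in a unique maximal such interval, its *$\rho$-run*.
* **(F3)** If a word has period $\sigma$, and a factor of length at least $\sigma$ has a period $\rho$ dividing $\sigma$, then the word has period $\rho$.
* **(F4)** If a palindrome $[a,b]$ has period $\rho\le b-a$, its two-sided infinite periodic extension is invariant under every reflection $t\mapsto a+b+j\rho-t$ with $j\in\mathbb Z$.

A *test* is a conjunction of equalities $w_i=w_j$. A *query* is one of the following families of tests. Its *answer* is the set of tests that hold.

* **(Q1)** Given $z$, which intervals with centre $z$ are palindromes?
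* **(Q2)** Given an interval $K$ and $\rho\le|K|$, which intervals containing $K$ have period $\rho$?
* **(Q3)** Given $K$, which $\rho\le|K|/2$ are periods of $K$?
* **(Q4)** Given $K$ and a range of starting points of diameter at most $|K|/2$, at which of them does $K^R$ occur?

These resemble the internal pattern matching queries of [KRRW]. Each query has an explicit list of $O(n^3)$ *candidate answers* that contains its answer on every word:

* For Q1 and Q2, a nonempty answer is determined by its largest interval.
* For Q3, a nonempty answer consists of the multiples of the least period, by (F1).
* For Q4, the answer is an arithmetic progression. By (F1), the distance between two occurrences is a multiple of the least period $\rho$ of $K$. By (F2), the union of the first and last occurrences has period $\rho$.

The next lemma extends the inclusion–exclusion scheme that [AMRS] use for $\mathrm{PAL}^2$.

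**Lemma 4.** *Suppose that a deterministic polynomial-time algorithm decides whether $w\in L$, given $n=|w|$ and access to $w$ only through at most $q\ge1$ adaptive queries. Then $p(L)$, and a $\times,\uplus,\complement$-circuit for $L\cap\Sigma^n$, can be computed with $|\Sigma|\,n^{O(q)}$ operations.*

*Proof.* Build the decision tree by following all candidate answers, abandoning branches that exceed the time or query bound. It has $n^{O(q)}$ leaves. The set $L\cap\Sigma^n$ is the disjoint union, over the accepting leaves, of the sets of words reaching them.

Fix a leaf, and let $\mathcal T$ be the disjoint union of the queries on its path. Choosing one candidate answer for each of these queries gives a family $\mathcal F$ of $n^{O(q)}$ subsets of $\mathcal T$. For every word, the set of tests in $\mathcal T$ that it passes belongs to $\mathcal F$.

For $S\in\mathcal F$, let $M_S$ be the set of words passing all tests in $S$. Let $L_S$ be the set of words passing exactly these tests of $\mathcal T$. The words reaching our leaf form one of the sets $L_S$, and
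$$L_S=M_S\setminus\biguplus_{S'\in\mathcal F,\ S'\supsetneq S}L_{S'},$$
where the subtracted set is contained in $M_S$.

The equalities in $S$ partition the positions into classes, and $M_S$ consists of the words that are constant on each class. Hence
$$p(M_S)=\prod_{\text{classes }C}\ \sum_{a\in\Sigma}\ \prod_{i\in C}p_i(a).$$
Now compute all $p(L_S)$ in order of decreasing $|S|$. The same formulas define a circuit, because $V\setminus U=\complement(\complement V\uplus U)$ when $U\subseteq V$. Every intermediate value is the probability of an event, so it has polynomial bit length. ∎

Theorem 1 therefore follows from the next proposition.

**Proposition 5.** *Membership in $\mathrm{PAL}^k$ can be decided in polynomial time with $O((\log n)^\kappa)$ adaptive queries.*

## 3. Proof of Proposition 5

We give a nondeterministic procedure with $O((\log n)^\kappa)$ branches, each making $O(1)$ queries. Simulating all branches proves the proposition.

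A branch accepts only after it has produced a factorization into at most $k$ palindromes and verified it with Q1. So it suffices to describe one successful branch for a nonempty $w\in\mathrm{PAL}^k$. The other branches follow the same instructions. They reject if an instruction is meaningless or if they exceed the resource bounds proved below.

### 3.1 An extremal factorization

By an initial guess, we may assume that $k$ is the least number of palindromes with product $w$. Among the factorizations $w=X_1\cdots X_k$ into palindromes, fix one that maximizes
$$\Phi=\sum_i2^{|X_i|}.$$
Its *pieces* $X_i=[c_{i-1},c_i]$ are nonempty. Let $z_i$ be the centre of $X_i$. The *hull* of a piece is the longest palindromic interval with the same centre. A *cut* $c_t$ is *$\rho$-deep* if $[c_t-3\rho,c_t+3\rho]$ lies in $[0,n]$ and has period $\rho$.

**Lemma 6.** *Let $i<j$, and let $X_i$ and $X_j$ both have period $\rho$ and length at least $\rho$. Then the cuts $c_i,\dots,c_{j-1}$ are not all $\rho$-deep.*

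*Proof.* Suppose they are. Move $c_i$ by $\rho$ in either direction. For $t=i+1,\dots,j-1$, move $c_t$ by $\rho$: in the same direction as $c_{t-1}$ if $|X_t|<2\rho$, and in the opposite direction otherwise.

In the first case, $X_t$ is translated within the periodic neighbourhood of $c_{t-1}$, so it is unchanged as a word. In the second case, it loses or gains $\rho$ letters at both ends. It remains a palindrome, since any added blocks are copies of its first and last $\rho$ letters. The pieces $X_i$ and $X_j$ each gain or lose one period, and remain palindromes by (F4).

The two initial directions give two distinct vectors of piece lengths whose midpoint is the original vector. By strict convexity, one of them has larger $\Phi$, a contradiction. ∎

**Lemma 7.** *Let $A,B,C$ be consecutive pieces with $|B|\ge|A|,|C|$. If the hull of $B$ extends $B$ by $y$ letters on each side, then $y<\min(|A|,|C|)$.*

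*Proof.* By symmetry, assume $|A|\le|C|$, and suppose $y\ge|A|$. Then $C=AV$ for some word $V$. Since $A$ and $C$ are palindromes, $AV=V^RA$. By the standard solution of this conjugacy equation, $V=st$ and $V^R=ts$ for some words $s,t$. Comparing with $V^R=t^Rs^R$ shows that $s$ and $t$ are palindromes.

Replace $A,B,C$ by $ABA,s,t$. This increases $\Phi$, because $2^{|ABA|}\ge4\cdot2^{|B|}$. ∎

### 3.2 Identifying pieces

The procedure *knows* a number if it has computed it. It knows $t$ *up to $O(\mu)$* if it has computed some $t'$ with $|t-t'|\le C\mu$, where $C$ depends only on $k$. It can guess which of boundedly many cases holds, so we distinguish cases freely.

At any time, each piece has one of three statuses.

* *Centred:* its centre is known, and hence so is its hull, by Q1.
* *Periodic:* its least period $\rho$ and its $\rho$-run are known, and its length is at least $2\rho$. All factors of length $\rho$ of this run are then primitive.
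* *Unknown:* the initial status.

To *identify* an unknown piece is to make it centred or periodic.

**Lemma 8.** *A piece $X$ can be identified with $O(1)$ queries and $O(1)$ branches in either of the following situations.*

*(a) We know a nonempty interval $K$, and there is an interval $S$ concentric with $X$ such that $K\subseteq S\subseteq X$ and $S$ has a period $\delta\le|K|/2$.*

*(b) We know a number $\mu\ge1$ with $\mu=O(|X|)$, and we know the centre of $X$ up to $O(\mu)$.*

*Proof.* (a) Find the least period $\rho$ of $K$ with Q3, and its $\rho$-run $R$ with Q2. By (F1) and (F3), $S\subseteq R$. So $R\cap X$ is the largest subinterval of $X$ that contains $S$ and has period $\rho$. It is therefore symmetric about the centre of $X$.

If $R\cap X=X$, then $X$ becomes periodic. Otherwise both ends of $R$ are interior to $X$. Then the centre of $X$ is that of $R$, and $X$ becomes centred.

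(b) If $\mu$ is below a suitable constant, guess the centre. Otherwise choose a multiple $h$ of 8 with $h=\Theta(\mu)$ and $2h\le|X|$. Among $O(1)$ candidates, guess an interval $K$ of length $h$ whose centre is within $h/8$ of the centre of $X$.

Let $K^*$ be the mirror image of $K$ about the centre of $X$. Both intervals lie in $X$, and they start at most $h/4$ apart. Use Q4 to find the occurrences of $K^R$ that start within $h/4$ of the start of $K$. If $K^*$ is the only one, we know the centre of $X$. Otherwise $K$ and $K^*$ have a period $\delta\le h/2$. By (F2), so does $S=K\cup K^*$, and (a) applies. ∎

The procedure works in rounds. Each round identifies an unknown piece or makes a periodic piece centred. After at most $2k$ rounds, all pieces are centred. Then $c_0=0$ and $c_i=2z_i-c_{i-1}$ give the factorization.

In the current round, let $\lambda$ be the largest least period of a periodic piece, or $0$ if there is no periodic piece. Call an unknown piece *open* if its length exceeds $\lambda$. Guess which pieces are open.

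If a piece is neither periodic nor open, then it is centred or has length at most $\lambda$. Knowing one of its ends up to $O(\lambda)$ therefore gives the other end up to $O(\lambda)$.

**Lemma 9.** *Let $X_i$ be periodic with least period $\rho$. Let $j\ge i$, and suppose that $X_{i+1},\dots,X_j$ are neither periodic nor open. With $O(1)$ queries and branches, we reach one of the following outcomes.*

1. *We know $c_i,\dots,c_j$ up to $O(\lambda)$.*
2. *All these cuts are $\rho$-deep, and we know a $\rho$-run that contains $[c_j-3\lambda,c_j+3\lambda]$ and whose factors of length $\rho$ are primitive.*

*The symmetric statement holds to the left of $X_i$.*

*Proof.* We successively find $\rho$-runs $R_t$ containing $c_t$, starting with the run $R_i$ of $X_i$. If $c_t$ is within $3\lambda$ of an end of $R_t$, then we know $c_t$ up to $O(\lambda)$, which gives outcome 1.

Otherwise $c_t$ is $\rho$-deep, and if $t<j$ we continue. If $|X_{t+1}|\le\lambda$, take $R_{t+1}=R_t$. If not, $X_{t+1}$ is centred. Intersect its hull with $R_t$ and reflect the result about $z_{t+1}$. This gives a known interval with period $\rho$ that contains $[c_{t+1}-\rho,c_{t+1}]$. Find its $\rho$-run $R_{t+1}$ with Q2.

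Primitivity is preserved, since reversals and cyclic shifts of primitive words are primitive. ∎

### 3.3 A round with no open piece

Unless all pieces are centred, there is a periodic piece $X_i$ with least period $\rho=\lambda$. We make it centred.

First we find $c_i$ up to $O(\rho)$. If no periodic piece follows $X_i$, work backwards from $c_k=n$. Otherwise let $X_{j+1}$ be the next periodic piece, with least period $\rho'$ and run $R'$, and apply Lemma 9. Outcome 1 suffices.

In outcome 2, the cut $c_j$ must be within $3\lambda$ of an end of $R'$. If it were not, $[c_j-3\lambda,c_j+3\lambda]$ would have both periods $\rho$ and $\rho'$. Then (F1) and primitivity would force $\rho=\rho'$, contradicting Lemma 6. So we know $c_j$, and hence $c_i$, up to $O(\rho)$.

Symmetrically we find $c_{i-1}$, and therefore $z_i$, up to $O(\rho)$.

Let $K=[l,l+\rho]$ be the first period of the run of $X_i$. By (F4) and primitivity, $K^R$ occurs in the periodic extension of this run exactly at the starting points congruent to $2z_i-l$ modulo $\rho$. One of them is in $\{l,\dots,l+\rho-1\}$. Since the run has length at least $2\rho$, two Q4 queries find it. We now know $2z_i$ modulo $\rho$, which leaves $O(1)$ candidates for $z_i$. Guess the right one.

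### 3.4 A round with an open piece

Take a maximal sequence of consecutive non-periodic pieces that contains an open piece. Let $X_p$ and $X_q$ be its first and last open pieces. We call $X_p,\dots,X_q$ the *block*.

Put $e=C\lambda$ for a sufficiently large integer constant $C\ge1$. We can find an integer $r$ satisfying one of the following.

* **(T1)** $|r-c_{p-1}|\le e$.
* **(T2)** For a known $\rho\le\lambda$, the longest prefix of $X_p$ with period $\rho$ is $[c_{p-1},r]$, and it is a proper prefix.

If no periodic piece precedes $X_p$, then working from $c_0=0$ gives (T1). Otherwise apply Lemma 9 from the last periodic piece before $X_p$, with $j=p-1$. Outcome 1 gives (T1). In outcome 2, Lemma 6 shows that the run does not contain $X_p$, so its right end $r$ satisfies (T2).

Under (T2), the periodic prefix of $X_p$ and its mirror image share fewer than $\rho$ letters, by (F2). Hence $r<z_p+\rho/2$.

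Find $r'$ symmetrically at the right end of the block. In all cases,
$$c_{p-1}-e\le r\le z_p+e,\qquad z_q-e\le r'\le c_q+e. \tag{1}$$

Let $G$ be the greatest length of an unknown piece in the block. Since $G>\lambda$, we have $e+1=O(G)$. Use the first of the following cases that applies.

**Case 1: the block has at least five pieces.** Guess a power of two $\mu$ with $\mu\le|X_p|<2\mu$. By (1), $z_p$ is within $O(\mu)$ of $r$, so Lemma 8(b) identifies $X_p$.

This is the only step with more than $O(1)$ branches, and it has $O(\log n)$. It identifies a piece of index at most $k-4$, so it occurs at most $\kappa$ times.

**Case 2: $p=q$.** By (1), we have $r-e\le z_p\le r'+e$ and $|r'-r|\le|X_p|+2e$. Apply Lemma 8(b) with $\mu=|r'-r|+e+1$.

In the remaining cases, the block has two to four pieces. Writing $L=c_q-c_{p-1}$, we get from (1) that
$$L-\tfrac12\bigl(|X_p|+|X_q|\bigr)-2e\ \le\ r'-r\ \le\ L+2e. \tag{2}$$

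**Case 3: no piece of the block is longer than $G$.** Then $L\le4G$, and (2) shows that $\mu=|r'-r|+e+1$ is $\Theta(G)$. The whole block lies within $O(\mu)$ of $r$. Apply Lemma 8(b) to an unknown piece of length $G$.

**Case 4: the block has two centred pieces.** They are $X_{p+1}$ and $X_{p+2}$, and their total length $H=2(z_{p+2}-z_{p+1})$ is known. By (2), $\mu=|r'-r-H|+e+1$ is $\Theta(G)$. By (1), we know $z_p$ and $z_q$ up to $O(\mu)$. Apply Lemma 8(b) to the longer of $X_p$ and $X_q$.

**Case 5: the block has exactly one centred piece $B$, and $|B|>G$.** Up to symmetry, the block is $A,B,C$ or $A,B,C,D$, and all its pieces other than $B$ are unknown.

Let $[a,b]$ be the known hull of $B$. By Lemma 7,
$$A=[a-u,\ a+y],\qquad C=[b-y,\ b+v]$$
for some unknown $u,v\ge1$ and $y\ge0$. The centres of $A$ and $C$ are $a+(y-u)/2$ and $b-(y-v)/2$. Define the known number
$$N=|a-r|+|b-r'|+e+1.$$
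From (1) we obtain:

* $N=O(G)$ and $u\le y+2N$;
* if $D$ is absent, then $v\le y+2N$;
* if $D$ is present, then $v+|D|/2\le N$.

If $y\le N$, all unknown pieces of the block lie within $O(N)$ of $a$ or $b$. Apply Lemma 8(b) with $\mu=N$ to one of length $G$.

So assume $y>N$, which gives $|A|,|C|>N$. If $y-u\le N$, the centre of $A$ is within $N$ of $a$, and Lemma 8(b) identifies $A$. If $y-v\le N$, it likewise identifies $C$. We may therefore assume
$$y>N+\max(u,v). \tag{3}$$

Let $Y$ be the word in the interval $[a,a+y]$. It is a suffix of $A$. Since $[a,b]$ is a palindrome, $C$ begins with $Y^R$, so $Y$ is also a suffix of $C$.

Put $\delta=|u-v|$. If $\delta=0$, then $A$ and $C$ are palindromes of equal length with a common suffix longer than half that length. They are then equal, and $ABC$ is a palindrome that extends the hull of $B$. This is impossible, so $\delta\ge1$.

Trim $u$ letters from both ends of $A$, and $v$ letters from both ends of $C$. This shows that the prefixes of $Y$ of lengths $y-u$ and $y-v$ are palindromes. The shorter is both a prefix and a suffix of the longer, so both have period $\delta$. In particular,
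$$S=[a,\ a+y-u]\ \text{ is concentric with }A\text{ and has period }\delta. \tag{4}$$

*Claim: we can find an integer $M$ with $\delta\le M\le2y$.*

If $\delta\le2N$, take $M=2N$.

Suppose next that $u>v+2N$. Put $m=r-c_{p-1}=u+(r-a)$. Then $m>N>e$, so (T1) fails and (T2) holds. Since $A$ is a palindrome, its longest suffix with period $\rho$ also has length $m$. By (3) we have $m<y$, so the same is true of $C$.

Now $m-v=\delta+(r-a)>N>\rho$, so this suffix of $C$ contains $[b-\rho,b]$. The $\rho$-run of $[b-\rho,b]$ therefore starts exactly at
$$b+v-m=b-\delta-(r-a).$$
One Q2 query thus reveals $\delta$, and we take $M=\delta$.

Finally, if $v>u+2N$, then $D$ is absent, and the symmetric argument with $r'$ reveals $\delta$. This proves the claim.

If $y-u\le2M$, the centre of $A$ is within $M$ of $a$, and Lemma 8(b) applies with $\mu=M$. Otherwise, by (4), Lemma 8(a) applies with $K=[a,a+2M]$. Either way we identify $A$.

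The five cases are exhaustive. There are at most $2k$ rounds, each with $O(1)$ queries, and $O((\log n)^\kappa)$ branches in total. This proves Proposition 5 and Theorem 1. ∎

## 4. Encoding cliques by palindromic prefixes

In *Multicoloured Clique*, we are given a graph on $\{1,\dots,N\}$ whose vertices are partitioned into classes $V_1,\dots,V_m$, with $m\ge2$. We ask for a clique with one vertex in each class.

Both kinds of lower bound follow from a Turing reduction from this problem that runs in time $2^{O(m)}N^{O(1)}$:

* The problem is W[1]-hard with parameter $m$ [FHRV]. So a polynomial algorithm for the target problem gives $\mathrm{FPT}=\mathrm W[1]$.
* Under ETH, 3-colourability of $\nu$-vertex graphs has no $2^{o(\nu)}$ algorithm [IPZ]. Split the vertices into $m=\lceil\sqrt\nu\rceil$ groups of size at most $m$. Let $V_i$ consist of the proper colourings of group $i$, and join compatible colourings. The reduction then runs in time $2^{O(\sqrt\nu)}$, so an $n^{o(\log n)}$ algorithm for the target problem gives total time $2^{o(\nu)}$.

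Call a set $S$ of lengths *feasible* for a partial word if some completion has a palindromic prefix of every length in $S$.

**Proposition 10.** *In time $2^{O(m)}N^{O(1)}$, one can construct an integer $\theta\ge1$ and binary partial words $x_0,x_1$ of a common length $n_0\ge\theta$, with the same wildcard positions, such that:*

1. *A nonempty palindromic prefix of a completion of either word has even length if and only if its length is at least $\theta$.*
2. *Every $S\subseteq\{\theta,\dots,n_0\}$ that is feasible for $x_0$ is feasible for $x_1$.*
3. *The sets $S\subseteq\{\theta,\dots,n_0\}$ that are feasible for $x_1$ but not for $x_0$ all have size $m$. They are in bijection with the multicoloured cliques.*

*Proof.* In this proof, letters are numbered from $0$, and $[s,t]$ denotes a set of integers. We write $[i]=\{1,\dots,i\}$.

**Construction.** Give vertex $v$ the odd label $\alpha(v)=2(v+2Nv^2)-1$, which is at most $M=6N^3$. For $u\ne v$, the difference $\alpha(u)-\alpha(v)$ determines the pair $(u,v)$. Indeed, half of it equals $(u-v)(1+2N(u+v))$, whose residue modulo $2N$ determines $u-v$.

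Put
$$U=2mM,\qquad\theta=30U,\qquad L_i=4^i\theta.$$
For $I\subseteq[m]$, define $o(\emptyset)=0$ and $o(I)=L_i-o(I\setminus\{i\})$, where $i=\max I$. By induction, the $o(I)$ are distinct multiples of $\theta$, and
$$3L_{i-1}\le o(I)\le L_i\qquad\text{when }\max I=i. \tag{5}$$

Write $\langle I,t\rangle$ for the position $o(I)+(-1)^{|I|}t$. For $I\neq\emptyset$, *cell $I$* consists of the positions $\langle I,t\rangle$ with $-U\le t\le9U$. The cells are pairwise disjoint and avoid $[0,8U]$.

For $b\in\{0,1\}$, the word $x_b$ has positions $[0,L_m+U]$. It has a 1 at each position of
$$\Pi=\{0\}\cup[3U,8U],$$
and a 0 at every other position outside the cells. Inside the cells it has wildcards, with four kinds of exception:

* (a) $\langle\{i\},4U\rangle$ carries 1, for each $i$.
* (b) $\langle\{i\},t\rangle$ carries 0 if $|t|\le U$ and $t\notin\alpha(V_i)$.
* (c) $\langle\{i,j\},\alpha(u)-\alpha(v)\rangle$ carries 0 if $i<j$ and $u\in V_i$, $v\in V_j$ are nonadjacent.
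* (d) The *switch* $\langle[m],7U\rangle$ carries $b$.

**Step 1: the possible prefixes.** Suppose that positions $[0,\ell]$ of a completion form a palindrome. Then position $\ell$ carries 1. If $\ell\in\Pi$, then $\ell$ is $0$ or $3U$, because position 1 carries 0. The length $\ell+1$ is then odd and less than $\theta$.

Otherwise $\ell$ lies in a cell $I$. Let $i=\max I$, and suppose that $I\ne\{i\}$. By (a), position $L_{i-1}-4U$ carries 1. Its mirror image is within $13U$ of
$$o(I)-L_{i-1}=3L_{i-1}-o(I\setminus\{i\}).$$
This number is a multiple of $\theta$ strictly between $L_{i-1}$ and $3L_{i-1}$. By (5), it is not of the form $o(J)$. Since $13U+9U<\theta$, the mirror image lies outside $\Pi$ and all cells, so it carries 0. This is a contradiction.

Hence $\ell=L_i-\delta$ with $-U\le\delta\le9U$. The mirror image of position $8U$ is $\langle\{i\},\delta+8U\rangle$. It must carry 1, and it is too close to $L_i$ to lie in another cell, so $\delta\le U$. By (b), $\delta\in\alpha(V_i)$. The length $\ell+1$ is then even and at least $\theta$. This proves property 1.

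A completion cannot have two such prefixes for the same $i$. The longer would have a period $d$ with $0<d<M$, whereas positions $0$ and $d$ carry different letters.

So every feasible $S\subseteq\{\theta,\dots,n_0\}$ has the form
$$S=\{L_i-\delta_i+1:\ i\in T\},\qquad T\subseteq[m],\quad\delta_i\in\alpha(V_i).$$
Fix any set of this form, and put $\delta_i=0$ for $i\notin T$.

**Step 2: the forced equalities.** For $I=\{i_1<i_2<\cdots\}$, let $d(I)=\delta_{i_1}-\delta_{i_2}+\delta_{i_3}-\cdots$. Then $|d(I)|\le U/2$. For $t\in[0,8U]$, put
$$\pi(I,t)=\langle I,\ t+d(I)\rangle.$$
We have $\pi(\emptyset,t)=t$, and otherwise $\pi(I,t)$ lies in cell $I$. For $I\subseteq[i-1]$, the definitions give
$$\pi(I,t)+\pi(I\cup\{i\},t)=L_i-\delta_i. \tag{6}$$
So the reflection of the prefix $[0,L_i-\delta_i]$ exchanges these two positions. By (5), the positions $\pi(J,t)$ with $J\not\subseteq[i]$ lie outside this prefix.

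The reflections for $i\in T$ generate an equivalence relation on positions. The set $S$ is feasible exactly when no class contains both a fixed 0 and a fixed 1.

Consider the tree on the subsets of $[m]$ in which each nonempty $J$ is joined to $J\setminus\{\max J\}$ by an edge labelled $\max J$. The class of $\pi(I,t)$ consists of the positions $\pi(J,t)$ for which $J$ is reachable from $I$ along edges with labels in $T$. The unique path from $[m]$ to $\emptyset$ uses every label.

The switch is $\pi([m],t^*)$, where $t^*=7U-d([m])\in\Pi$.

**Step 3: $T\ne[m]$.** Here $\emptyset$ is not reachable from $[m]$. So every other position in the class of the switch has the form $\langle J,t\rangle$ with $J\ne\emptyset$, $J\neq[m]$ and $6U\le t\le8U$. All these positions are wildcards. The feasibility of $S$ therefore does not depend on $b$.

**Step 4: $T=[m]$.** The switch is now equivalent to $t^*\in\Pi$, so $S$ is not feasible for $x_0$.

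Suppose that $S$ is feasible for $x_1$. For $i<j$, the position $\pi(\{i,j\},0)=\langle\{i,j\},\delta_i-\delta_j\rangle$ is equivalent to position 0, so it is not a fixed 0. By (c), the vertices labelled $\delta_1,\dots,\delta_m$ form a clique.

Conversely, suppose that they form a clique. Put 1 exactly at the positions $\pi(I,t)$ with $I\subseteq[m]$ and $t\in\Pi$. By Step 2, all $m$ prefixes are palindromes. This word agrees with $x_1$ outside the cells. It also respects the fixed letters inside the cells:

* The 1s with $t\ge3U$ avoid the zeros in (b) and (c), because $t+d(I)>U$.
* The 1s with $t=0$ avoid them because the chosen vertices form a clique and differences of labels are distinct.
* The positions in (a) and (d) receive 1, because $4U-d(I)$ and $7U-d(I)$ lie in $\Pi$ for every $I$.

So $S$ is feasible for $x_1$. Steps 3 and 4 prove properties 2 and 3. ∎

## 5. Proof of Theorem 2

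**From prefixes to $k$ palindromes.** We first allow $k-2$ extra letters $P,Q,R,E_6,\dots,E_k$, while wildcards still range over $\{0,1\}$. Put $t=n_0-\theta$ and
$$W_b=x_b\ P\ ?^{t}\ Q\ ?^{t}\ R\ ?^{n_0}\ E_6\cdots E_k .$$
This shape was suggested by Saarela's examples of words whose palindromic length is much smaller in the free group than in the free monoid [Sa].

Consider a factorization of a completion into at most $k$ nonempty palindromes. Each extra letter occurs only once, so it is the middle letter of its own piece. The pieces containing $E_6,\dots,E_k$ are single letters.

The pieces around $P$ and $R$ do not contain $Q$, so each extends at most $t$ letters to either side. They leave uncovered at least $\theta$ letters at the start of $x_b$, and at least $\theta$ letters at the end of $?^{n_0}$. Only two pieces remain, so each of these two parts is a single piece, and the pieces around $P,Q,R$ are adjacent.

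The factorization is thus determined by the length $j\in\{\theta,\dots,n_0\}$ of its first piece. The pieces around $P,Q,R$ extend $n_0-j$, $j-\theta$ and $n_0-j$ letters to either side, and the fifth piece has length $j$. Let $\mathcal E_j$ be the condition that these five factors are palindromes. A completion lies in $\mathrm{PAL}^k$ exactly when some $\mathcal E_j$ holds.

For $S\subseteq\{\theta,\dots,n_0\}$, some completion of $W_b$ satisfies all $\mathcal E_j$ with $j\in S$ if and only if $S$ is feasible for $x_b$. Necessity is clear. For sufficiency, let $x$ be a completion of $x_b$ witnessing feasibility, and let $z$ be its suffix of length $t$. Then
$$x\,P\,z^R\,Q\,z\,R\,x^R\,E_6\cdots E_k$$
satisfies all these conditions.

The conditions are equalities between positions. When they are satisfiable, exactly $2^{f(S)}$ completions satisfy them, where $f(S)$ is the number of classes consisting only of wildcards. This number does not depend on $b$.

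Let $Z_b$ be the number of completions of $W_b$ in $\mathrm{PAL}^k$. By inclusion–exclusion,
$$Z_b=\sum_{\substack{\emptyset\ne S\subseteq\{\theta,\dots,n_0\}\\ S\text{ feasible for }x_b}}(-1)^{|S|+1}\,2^{f(S)}.$$
By Proposition 10,
$$Z_1-Z_0=(-1)^{m+1}\sum_{S\text{ corresponding to a clique}}2^{f(S)}. \tag{7}$$
Hence $Z_1\ne Z_0$ if and only if there is a multicoloured clique.

**Reduction to two letters.** Give the extra letters $\gamma$ distinct binary words $g(\gamma)$ of length $k-2$, each with exactly one 1, and set $\beta(\gamma)=0$. For $\gamma\in\{0,1\}$, set $g(\gamma)=0^{k-2}$ and $\beta(\gamma)=\gamma$. Define the morphism
$$h(\gamma)=110\ g(\gamma)\ 0\,\beta(\gamma)\,0\ g(\gamma)^R\ 011 .$$
The codewords are distinct palindromes of the same odd length. In $h(w)$, the factor $1111$ occurs exactly across the boundaries between codewords.

We claim that $w\in\mathrm{PAL}^k$ if and only if $h(w)\in\mathrm{PAL}^k$. The forward direction is clear.

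Conversely, take a palindromic factorization of $h(w)$. Assign each letter of $w$ to the piece that contains the middle of its codeword. It suffices to show that the letters assigned to a piece form a palindrome, which is trivial if there is at most one.

If there are at least two, the piece contains $1111$. Its reflection therefore maps a boundary to a boundary, and hence middles to middles. The piece contains at least one half, middle included, of each assigned codeword. The reflection maps this half onto a half of the opposite assigned codeword. Either half determines the letter, so opposite letters agree. This proves the claim.

Since $h(0)$ and $h(1)$ differ only in their middle letter, we encode "?" as $h(0)$ with a wildcard in the middle. Then $Z_b$ is the number of completions of the binary partial word $h(W_b)$ that lie in $\mathrm{PAL}^k$. By (7), two such counts decide Multicoloured Clique. The reduction takes time $2^{O(m)}N^{O(1)}$, as required. ∎

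## 6. Proof of Theorem 3

We use the prime palstars of Knuth, Morris and Pratt [KMP], and reprove the facts we need. Call a word *free* if it has no nonempty even-length palindromic prefix. A *prime* is a nonempty even-length palindrome with no shorter such prefix.

Let $X$ be a nonempty even-length palindrome that is not prime, and let $Y$ be its shortest nonempty even-length palindromic prefix. Then $Y$ is also a suffix of $X$. These two occurrences cannot overlap, since their overlap would be a shorter such prefix. So $X=YX'Y$, where $X'$ is an even-length palindrome.

It follows that the primes are exactly the words $xx^R$ with $x$ nonempty and free. It also follows, by induction, that every palstar is a product of primes. This product is unique, since no prime is a proper prefix of another.

Let $s(i,j)$ and $r(i,j)$ be the probabilities that $w_{i+1}\cdots w_j$ is a palstar and a prime, respectively. Then $s(i,i)=1$, and for $i<j$,
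$$s(i,j)=\sum_{i<t\le j}r(i,t)\,s(t,j). \tag{8}$$
So each of the two tables can be computed from the other in polynomial time.

**Upper bound.** For weight functions $f=(f_1,\dots,f_n)$ on $\Sigma$, let $F(f)$ be the sum of $\prod_t f_t(w_t)$ over the free words $w\in\Sigma^n$. Write $|f_t|=\sum_af_t(a)$. For $1\le j\le n/2$, define a sequence $f^{(j)}$ of length $j$ by
$$f^{(j)}_t(a)=f_t(a)\,f_{2j+1-t}(a).$$
The primes on the first $2j$ positions have total weight $F(f^{(j)})$. Every word that is not free has exactly one prime prefix, so
$$F(f)=\prod_{t=1}^n|f_t|-\sum_{1\le j\le n/2}F(f^{(j)})\prod_{t>2j}|f_t|.$$
This recursion has depth $O(\log n)$ and branching at most $n$. It computes every $r(i,j)$, and hence $s(0,n)$, with $|\Sigma|\,n^{O(\log n)}$ operations.

**Lower bound.** Count the palstar completions of every factor of the partial word $x_b\,?^{n_0}$. By (8), these counts give the number of its prime completions, which equals the number of free completions of $x_b$.

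By property 1 of Proposition 10 and inclusion–exclusion, that number is
$$\sum_{\substack{S\subseteq\{\theta,\dots,n_0\}\\ S\text{ feasible for }x_b}}(-1)^{|S|}\,2^{f'(S)}.$$
Here $f'(S)$ counts the classes consisting only of wildcards under the prefix reflections, so it does not depend on $b$. As in (7), the values for $b=0$ and $b=1$ differ exactly when a multicoloured clique exists. ∎
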